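# A short proof that arithmetic automata have polyhedral closed convex hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leroux proved in 2008 that the closed convex hull of a set of real vectors represented by an arithmetic automaton is a rational polyhedron, computable in exponential time. We give a short proof by writing the polyhedron down: it is the projection of a system of flow equations read off the transitions. The proof uses one elementary lemma and treats the integer and fractional parts together. The system has polynomial size, so membership in the hull and linear optimization over it take polynomial time.

## 1. Introduction

### The theorem

Let $r\ge 2$ be a base and $m\ge 1$ a dimension. An *encoding* is an infinite word over $\{0,\dots,r-1,\star\}$ of the form

$$
u=s\star d_1\cdots d_k\star d_{k+1}d_{k+2}\cdots\qquad(k\ge 0),
$$

where the sign $s\in\{0,r-1\}^m$ and each block $d_j\in\{0,\dots,r-1\}^m$ are written as $m$ consecutive letters. The second star is the radix point. The *value* of $u$ is

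$$
x(u)=r^k\Bigl(\frac{s}{1-r}+\sum_{j\ge1}r^{-j}d_j\Bigr)\in\mathbb R^m. \tag{1}
$$

An *arithmetic automaton* [1, 9] is a Muller automaton $A$, possibly nondeterministic, that accepts only encodings. It has states $Q$, transitions $T$, initial states $Q_0$, and a list $\mathcal F$ of subsets of $Q$. A run from $Q_0$ is accepting if the set of states it visits infinitely often belongs to $\mathcal F$. The automaton represents the set

$$
X=\{x(u): A\text{ accepts }u\}.
$$

It need not accept every encoding of a point of $X$.

**Theorem 1 (Leroux [9]).** *The closed convex hull $\overline{\operatorname{conv}}\,X$ is a rational polyhedron. Linear inequalities defining it can be computed from $A$, $r$ and $m$ in exponential time.*

### Previous work

Latour [8] recovered linear constraints from an automaton that represents the integer points of a polyhedron. Finkel and Leroux [3] proved polyhedrality for all regular sets of nonnegative integer vectors, by induction on a regular expression. Recent work of Koh and Kincaid [7] concerns closed convex hulls for linear integer-real arithmetic, a logic that defines a proper subclass of the sets considered here.

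To my knowledge, the only proof of Theorem 1 in full generality is Leroux's. It splits the automaton into sign, integer and fractional parts, and characterizes their hulls as fixed points in the lattice of closed convex sets. It solves the fractional part by an analysis of lasso-shaped paths. It then uses that solution to compute the effect of iterating cycles in the integer part, and shows that an accelerated Kleene iteration terminates. This takes seven propositions, three lemmas and two iterative algorithms.

### What is new

We replace that argument by a direct proof of the following stronger statement, which to my knowledge is also new.

**Theorem 2.** *One can construct in polynomial time integer matrices $V$ and $B$, with $N\le 3m|T|+|Q|$ columns and entries of absolute value at most $r$, such that*

$$
\overline{\operatorname{conv}}\,X=\bigl\{x\in\mathbb R^m:\ Vf=(x,1)\text{ and }Bf=0\text{ for some }f\in\mathbb R_{\ge0}^N\bigr\}. \tag{2}
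$$

The idea is to **read the radix point as a digit $1$ in an extra coordinate**. By (1),

$$
r^{-k}\bigl(x(u),1\bigr)=\Bigl(\frac{s}{1-r}+\sum_{j\ge1}r^{-j}d_j,\ \ r^{-k}\Bigr). \tag{3}
$$

The right side is a single discounted sum along the word, in which integer and fractional digits play the same role. The factor $r^{-k}$ does not affect the sign of any linear form. Runs that never reach the radix point supply the unbounded directions, so these need no separate argument.

The flow technique itself is classical. Our equations are those for occupation measures of discounted Markov decision processes [10, §6.9]; see [2] for vector-valued rewards. Our lemma is an instance of flow decomposition with gains (see [5]), and we prove it in full. Fiorini and Pashkovich [4] use ordinary flows to describe the convex hull of the $0/1$ words of a fixed length accepted by an automaton. The contribution here is the reduction, through (3), of the whole problem to one flow system.

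### Two textbook facts

The proofs of both theorems use only the following two facts about convexity.

**Separation.** A point $y$ lies in $\overline{\operatorname{conv}}\,X$ if it satisfies every affine inequality $c\cdot(x,1)\ge0$ that holds on $X$.

**Weyl's theorem** [11, Theorem 7.1]. Let finitely many rational vectors span a space $W$ of dimension $t$. The cone of their nonnegative combinations is cut out of $W$ by those closed half-spaces of $W$ that contain all the vectors and whose boundary is spanned by $t-1$ of them. In particular, this cone is a rational polyhedron.

## 2. The proof

### 2.1 The graph

We first make the automaton record its position in the encoding. Take vertices $(q,z,i)$, where $q\in Q$, the number $z\in\{0,1,2\}$ counts the stars read, and $i\in\{1,\dots,m\}$ is the coordinate of the next digit. Each transition $q\xrightarrow{a}q'$ gives the edges

- $(q,z,i)\xrightarrow{a}(q',z,i+1)$ if $a$ is a digit, with $m+1$ read as $1$;
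- $(q,z,i)\xrightarrow{\star}(q',z+1,i)$ if $a=\star$ and $z<2$.

Add a source $o$ with an edge to $(q,0,1)$ for each $q\in Q_0$. No edge enters $o$.

A *path* will always mean an infinite walk starting at $o$. It is *accepting* if its underlying run in $A$ is accepting. Every accepting run reads exactly two stars, so it underlies a unique path. Delete all edges that lie on no accepting path. Call the resulting graph $G$ and its edge set $E$. Then:

> **(E)** Every finite walk in $G$ with at least one edge is a segment of an accepting path.

Indeed, precede the walk by the beginning of an accepting path through its first edge, and follow it by the remainder of an accepting path through its last edge. The result is accepting, because acceptance depends only on the tail.

Give each edge $e$ a vector $v_e\in\mathbb Z^{m+1}$ and a divisor $\rho_e\in\{1,r\}$ as in the table. Here $\varepsilon_1,\dots,\varepsilon_{m+1}$ are the unit vectors, and $z,i$ refer to the vertex that $e$ leaves.

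| edge $e$ | $v_e$ | $\rho_e$ |
|---|---|---|
| leaves $o$, or reads the first star | $0$ | $1$ |
| reads a sign digit $a$ (that is, $z=0$) | $\frac{a}{1-r}\,\varepsilon_i$ | $1$ |
| reads any other digit $a$ | $a\,\varepsilon_i$ | $r$ if $i=1$, otherwise $1$ |
| reads the second star | $\varepsilon_{m+1}$ | $1$ |

For $f\in\mathbb R^E$ put $Vf=\sum_e f_ev_e$. Let $Bf=0$ be the system

$$
\sum_{e\text{ enters }p}f_e=\sum_{e\text{ leaves }p}\rho_ef_e
\qquad\text{for every vertex }p\ne o. \tag{4}
$$

A *flow* is a nonnegative solution of (4). The matrices $V$ and $B$ have the size and entries stated in Theorem 2.

### 2.2 Paths and flows

On a path $\pi=e_1e_2\cdots$, give step $n$ the weight $w_n$, and collect the weights edge by edge:

$$
w_n=\frac1{\rho_{e_1}\cdots\rho_{e_n}},\qquad f^\pi_e=\sum_{n:\,e_n=e}w_n .
$$

By (E) and the form of an encoding, any $m+4$ consecutive edges of a walk include the first digit of some block $d_j$, and hence an edge with $\rho_e=r$. So on every path

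$$
w_n\le r^{-\lfloor n/(m+4)\rfloor}. \tag{5}
$$

In particular, the series defining $f^\pi$ converge uniformly in $\pi$.

Suppose that $\pi$ is accepting and reads $u$. The sign digits have weight $1$, the digits of $d_j$ have weight $r^{-j}$, and the second star has weight $r^{-k}$. Thus (3) says that

$$
Vf^\pi=r^{-k}\bigl(x(u),1\bigr). \tag{6}
$$

**Lemma.** *The flows are exactly the finite nonnegative combinations of the vectors $f^\pi$, where $\pi$ ranges over all paths, accepting or not.*

*Proof.* Summing $w_n=\rho_{e_{n+1}}w_{n+1}$ over the steps $n$ that enter $p$ shows that $f^\pi$ satisfies (4). So every such combination is a flow.

Conversely, let $f\ne0$ be a flow, with support $S=\{e:f_e>0\}$. By (4), every edge of $S$ is followed by an edge of $S$, so it begins an infinite walk within $S$. In particular, $S$ contains an edge with $\rho_e=r$. Adding up the equations (4) gives

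$$
\sum_{e\text{ leaves }o}f_e=\sum_{e\in E}(\rho_e-1)f_e>0 .
$$

So some edge of $S$ leaves $o$, and it begins a path $\pi$ within $S$. Let $\lambda=\min\{f_e/f^\pi_e: f^\pi_e>0\}$. Then $f-\lambda f^\pi$ is a flow with strictly smaller support. Conclude by induction on $|S|$. ∎

### 2.3 The hull

Let $P$ be the right side of (2), and let $C$ be the cone generated by the columns of $\binom VB$. Then

$$
P=\{x:(x,1,\mathbf 0)\in C\}. \tag{7}
$$

By Weyl's theorem, $P$ is a rational polyhedron, so it is closed and convex. It contains $X$: for an accepting path $\pi$ reading $u$, take $f=r^kf^\pi$ and use (6). Hence $\overline{\operatorname{conv}}\,X\subseteq P$.

Conversely, suppose that $c\cdot(x,1)\ge0$ holds on $X$.

1. By (6), $c\cdot Vf^\pi\ge0$ for every accepting path $\pi$.
2. The same holds for every path $\pi$. Indeed, by (E) there is an accepting path $\pi_n$ with the same first $n$ edges as $\pi$, and $f^{\pi_n}\to f^\pi$ by (5).
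3. By the Lemma, $c\cdot Vf\ge0$ for every flow $f$.

So $c\cdot(x,1)\ge0$ holds on $P$, and separation gives $P\subseteq\overline{\operatorname{conv}}\,X$. This proves (2) and shows that the hull is a rational polyhedron.

### 2.4 Running time

We may assume $m<|Q|$, since otherwise $X$ is empty. Indeed, an accepting run cannot repeat a state while reading the sign, because removing the cycle would give an accepted word whose sign is too short.

To construct $G$, note that an edge lies on an accepting path exactly when both of the following hold:

- it is reachable from $o$;
- the state of $A$ at its head can reach a set $F\in\mathcal F$ whose induced subgraph in $A$ is strongly connected and contains a transition.

Both tests take polynomial time. This completes the proof of Theorem 2.

To obtain inequalities in $x$ alone, apply Weyl's theorem to $C$. Compute equations for its span $W$, and let $t=\dim W$. For each set of $t-1$ linearly independent columns, compute a nonzero vector of $W$ orthogonal to them. Keep this vector, or its negative, if its scalar product with every column is nonnegative. The equations and the kept inequalities define $C$. By (7), substituting $(x,1,\mathbf 0)$ into them gives a system defining $P$.

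There are at most $2^N$ sets of columns, and Gaussian elimination handles each in polynomial time. The total time is $2^{3m|T|+|Q|}$ times a polynomial in the input size. This completes the proof of Theorem 1. ∎

Since $t-1\le m+3m|Q|$, the number of sets is also at most $(N+1)^{m+3m|Q|}$. This bound is better for automata with many transitions, and has the same form as the bound $|T|^{|Q|}$ on the number of iterations in [9].

## 3. An example and consequences

Nothing in this section is needed for the proof.

**Example.** Take $m=1$, $r=2$ and the language $0\star1^*\star0^*1^\omega$, so that

$$
X=\{2^k-1+2^{-j}:j,k\ge0\}.
$$

After reading $0\star$, the natural automaton is in a state $p$, and its remaining transitions are

$$
p\xrightarrow{1}p,\qquad p\xrightarrow{\star}q,\qquad q\xrightarrow{0}q,\qquad q\xrightarrow{1}q',\qquad q'\xrightarrow{1}q'.
$$

Write their flow values as $a,1,b,c,d$. The value $1$ is forced by the last coordinate of $Vf=(x,1)$. The equations up to and including $p$ only say that each initial edge carries $a+1$. What remains of (2) is

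$$
1+b=2b+2c,\qquad c+d=2d,\qquad x=a+c+d,\qquad a,b,c,d\ge0 .
$$

So $x=a+1-b$ with $a\ge0$ and $0\le b\le1$, and the hull is $[0,\infty)$. The endpoint $0\notin X$ comes from a nonaccepting path that stays in $q$. The unbounded direction comes from the path that stays in $p$.

**Polynomial-time queries.** Given $A$ and a rational vector $y$, one can decide in polynomial time whether $y\in\overline{\operatorname{conv}}\,X$. One can also compute $\sup_{x\in X}y\cdot x\in\mathbb Q\cup\{\pm\infty\}$ in polynomial time. By (2), both problems are linear programs of polynomial size, and linear programming takes polynomial time [11, Chapter 13].

**Points and rays.** In the proof of the Lemma, we may choose $\pi$ so that it always leaves a given vertex by the same edge. Then $\pi$ is a *lasso*: it visits distinct vertices until it closes a cycle, which it repeats forever. These are the "simple fry-pans" of [9], now taken in the whole graph. So the vectors $f^\pi$ of lassos already generate all flows.

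A lasso is determined by its edge set, so there are at most $2^N$ lassos. For each one, summing a geometric series gives a rational vector $Vf^\pi=(y_\pi,\tau_\pi)$ with $\tau_\pi\ge0$. By (2),

$$
\overline{\operatorname{conv}}\,X=\operatorname{conv}\{y_\pi/\tau_\pi:\tau_\pi>0\}+\operatorname{cone}\{y_\pi:\tau_\pi=0\},
$$

where $\pi$ ranges over lassos. Thus a description by points and rays is also computable in exponential time.

**Explicit descriptions can have exponential size.** We use Jeroslow's parity example [6]. Let $X$ consist of the vectors in $\{0,1\}^m$ with even coordinate sum. An automaton with $O(m)$ states represents $X$, and the hull has $2^{m-1}$ vertices.

Each of the $2^{m-1}$ odd vectors lies outside the hull. Given two distinct odd vectors, flip in both a coordinate where they differ. This gives two even vectors with the same midpoint, so no inequality valid on $X$ excludes both odd vectors. At least $2^{m-1}$ inequalities are therefore needed.

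When the dimension is part of the input, Theorem 1 thus cannot hold with polynomial time, and the auxiliary variables in Theorem 2 are necessary.

## References

1. B. Boigelot, S. Rassart and P. Wolper. On the expressiveness of real and integer arithmetic automata. *ICALP 1998*.
2. K. Chatterjee, R. Majumdar and T. A. Henzinger. Markov decision processes with multiple objectives. *STACS 2006*, LNCS 3884, 325–336.
3. A. Finkel and J. Leroux. The convex hull of a regular set of integer vectors is polyhedral and effectively computable. *Information Processing Letters* 96 (2005), 30–35. arXiv:0812.1951.
4. S. Fiorini and K. Pashkovich. Uncapacitated flow-based extended formulations. arXiv:1306.3119, 2013.
5. A. V. Goldberg, S. A. Plotkin and É. Tardos. Combinatorial algorithms for the generalized circulation problem. *Mathematics of Operations Research* 16 (1991), 351–381.
6. R. G. Jeroslow. On defining sets of vertices of the hypercube by linear inequalities. *Discrete Mathematics* 11 (1975), 119–124.
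7. N. Koh and Z. Kincaid. Closed convex hulls for linear integer-real arithmetic. arXiv:2611.37457, 2026.
8. L. Latour. From automata to formulas: convex integer polyhedra. *LICS 2004*.
9. J. Leroux. Convex hull of arithmetic automata. *SAS 2008*. Long version: arXiv:0812.2014.
10. M. L. Puterman. *Markov Decision Processes*. Wiley, 1994.
11. A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
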